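\documentclass[letterpaper,12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm,tikz}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof That Market-Clearing Tolls Are Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A designer with two scarce goods can screen agents by charging \emph{tolls} or by \emph{damaging} the goods. \citet{tokarski} shows that if the conditional inverse anti-hazard rates of values are monotone, she should offer both goods undamaged at market-clearing tolls. His proof uses optimal control. I give a short, elementary proof that compares an arbitrary feasible mechanism directly with the market-clearing one. It establishes both optimality and uniqueness, and it dispenses with three of the original hypotheses: piecewise smoothness of the mechanism, Lipschitz continuity of the density, and strictness of the monotonicity.
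\end{abstract}

\section{Introduction}

Consider an agency whose two offices have more applicants than appointments. It could charge a booking fee at each office, which costs every applicant the same. It could also offer delayed appointments at a discount, and delay costs most to those who need the service most. In the terminology of \citet{tokarski}, the fee is a \emph{toll} and the delay is a \emph{damage}. His main theorem gives a condition on the distribution of values under which the agency should use tolls alone, even if they are pure waste.

The original proof describes a mechanism by the boundary between the recipients of the two goods. It characterizes the implementable boundaries and finds the best implementation of each. It then applies the maximum principle to rule out curvature, applies a version with state jumps to rule out kinks, and finally compares straight boundaries of different slopes.

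I replace this optimization with two observations. First, a feasible mechanism cannot improve on the market-clearing terms for \emph{both} goods, since too many agents would participate. So one good, say $B$, is offered on terms that nobody prefers to its market-clearing toll, and we can bound welfare from above by pretending that $B$ is available at that toll. Second, against this fixed alternative, the mechanism's menu for $A$ can only gain low-value recipients and lose high-value ones. Supply prevents it from gaining more than it loses, and the distributional condition says that such an exchange lowers welfare.

Section~\ref{sec:lit} reviews earlier work, Section~\ref{sec:model} sets out the model, and Section~\ref{sec:result} states the theorem. Section~\ref{sec:proof} proves it. Section~\ref{sec:ext} treats heterogeneous toll costs, and Section~\ref{sec:disc} comments on the scope of the argument.

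\section{Related literature}\label{sec:lit}

The model and the theorem are due to \citet{tokarski}, whose proof is the only earlier one I know of. I use none of his results, but I borrow several of his ideas. These are the good-specific indirect utilities, the bound on rents implied by quality being at most one (his Proposition~1), and the split of the objective into welfare and allocative efficiency (his Lemma~1). The closest antecedent is his Lemma~6, which ranks two \emph{straight} boundaries by integrating an inverse anti-hazard rate over two ordered regions of equal mass. My contribution is the reduction that lets a comparison of this kind apply to every feasible mechanism at once.

The problem belongs to the literature on welfare maximization with money burning \citep{hartline,condorelli}. Once the terms for one good are fixed, that good acts as a privately known outside option, as in the models of random participation of \citet{rochet} and \citet{gonczarowski}, who study revenue maximization. Deducing an integral inequality from a single crossing is a classical device \citep[see][]{karlin}, and so is obtaining market-clearing prices from the dual of an assignment problem \citep{shapley}.

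\section{Model}\label{sec:model}

Goods $A$ and $B$ have supplies $s_A,s_B>0$ with $s_A+s_B\le1$. A unit mass of agents have values $(a,b)\in[0,1]^2$ with distribution $F$. I write $F(S)$ for the mass of a set $S$.

A mechanism consists of measurable maps giving each type a toll $c\ge0$, a quality $x\in[0,1]$, and a good $y\in\{A,B,\varnothing\}$. The good is \emph{damaged} if $x<1$. Utility is $xa-c$ from good $A$ and $xb-c$ from good $B$. An agent assigned $\varnothing$ does not participate, pays no toll, and has utility $0$. Let $u_{a,b}(a',b')$ be the utility of type $(a,b)$ from the assignment of type $(a',b')$, and let $U(a,b)=u_{a,b}(a,b)$. The mechanism is \emph{feasible} if
\begin{gather}
U(a,b)\ge u_{a,b}(a',b')\quad\text{for all }(a,b),(a',b'),\tag{IC}\label{IC}\\
U(a,b)\ge0\quad\text{for all }(a,b),\tag{IR}\label{IR}\\
F(y=A)\le s_A,\qquad F(y=B)\le s_B.\tag{S}\label{S}
\end{gather}
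Given a weight $\gamma\in[0,1]$ on toll revenue, the designer picks a feasible mechanism to maximize
\begin{equation}
\int (U+\gamma c)\,dF.\tag{O}\label{O}
\end{equation}

\begin{assumption}\label{ass}
$F$ has a continuous, strictly positive density $f$ on $[0,1]^2$.
\end{assumption}

\section{Market-clearing tolls}\label{sec:result}

\paragraph{The benchmark.}
Suppose the goods are offered undamaged at tolls $c_A^*,c_B^*\ge0$, and each agent takes her best option. Write
\[
U_A^*(a)=(a-c_A^*)_+,\qquad U_B^*(b)=(b-c_B^*)_+,\qquad U^*(a,b)=\max\{U_A^*(a),U_B^*(b)\}.
\]
The tolls are \emph{market-clearing} if $F(U_A^*>U_B^*)=s_A$ and $F(U_B^*>U_A^*)=s_B$. The resulting \emph{market-clearing toll mechanism} is feasible, because indifferent types have mass zero.

\begin{lemma}\label{lem:exist}
Market-clearing tolls $c_A^*,c_B^*\in[0,1)$ exist.
\end{lemma}

The standard proof is in the appendix. Fix such tolls from now on.

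\paragraph{When do tolls suffice?}
The conditional inverse anti-hazard rates are
\[
R_A(a,b)=\frac{F_{A|B}(a|b)}{f_{A|B}(a|b)}=\frac{\int_0^a f(t,b)\,dt}{f(a,b)},
\qquad
R_B(a,b)=\frac{F_{B|A}(b|a)}{f_{B|A}(b|a)}=\frac{\int_0^b f(a,t)\,dt}{f(a,b)}.
\]

\begin{theorem}\label{thm}
Let Assumption~\ref{ass} hold, and let $R_A$ and $R_B$ be nondecreasing in each argument. Then, for every $\gamma\in[0,1]$, the market-clearing toll mechanism is optimal. Moreover, every optimal mechanism allocates both supplies in full, and gives almost every type her best option among undamaged $A$ at toll $c_A^*$, undamaged $B$ at toll $c_B^*$, and nonparticipation.
\end{theorem}

Theorem~1 of \citet{tokarski} assumes in addition that $f$ is Lipschitz, that each rate is strictly increasing in one argument, and that the designer must use a piecewise continuously differentiable quality rule. The rule $x\equiv1$ meets the last restriction, so the statement above implies his.

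\section{Proof of Theorem \ref{thm}}\label{sec:proof}

The argument uses three short lemmas, which are proved in the appendix. Fix a feasible mechanism. The main task is to show that
\begin{equation}\label{W}
\int U\,dF\le\int U^*\,dF,\quad\text{with equality only if }U\equiv U^*.\tag{W}
\end{equation}

\paragraph{Reducing to one good.}
Let $U_A(a)$ be the supremum of $0$ and of $xa-c$ over all pairs $(x,c)$ with which the mechanism assigns good $A$. Define $U_B(b)$ likewise. Since $x\in[0,1]$ and $c\ge0$,
\begin{equation}\label{eq:lip}
U_A\text{ and }U_B\text{ are nondecreasing, $1$-Lipschitz, and vanish at }0.
\end{equation}
By \eqref{IC} and \eqref{IR}, $U(a,b)=\max\{U_A(a),U_B(b)\}$, and every type with $U_A(a)>U_B(b)$ receives $A$.

\begin{lemma}\label{lem:one}
$U_A(c_A^*)=0$ or $U_B(c_B^*)=0$.
\end{lemma}

The reason is that lowering both participation cutoffs would attract more agents than there are goods. As the hypotheses are symmetric in the goods, assume $U_B(c_B^*)=0$. Then \eqref{eq:lip} gives
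\begin{equation}\label{eq:B}
U_B\le U_B^*.
\end{equation}
If $U_A(c_A^*)=0$ too, then $U\le U^*$ everywhere, and \eqref{W} follows because both functions are continuous and $f>0$. For the rest of the proof of \eqref{W}, including Lemmas~\ref{lem:order} and~\ref{lem:bound}, I therefore assume
\begin{equation}\label{eq:A}
U_A(c_A^*)>0.
\end{equation}

\paragraph{Recipients gained and lost.}
Hold the terms for $B$ fixed at $U_B^*$, and change those for $A$ from $U_A^*$ to $U_A$. Good $A$ then gains the types in $G$ and loses those in $L$ (Figure~\ref{fig}), where
\[
G=\{(a,b):U_A^*(a)\le U_B^*(b)<U_A(a)\},\qquad
L=\{(a,b):U_A(a)\le U_B^*(b)<U_A^*(a)\}.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[green!45!black,opacity=0.3] (1.4,0)--(2,0)--(2,1.2)--(2.4,1.6)--(1.4,1.2)--cycle;
\fill[gray,opacity=0.35] (2.4,1.6)--(5,4.2)--(5,2.64)--cycle;
\draw[->] (0,0)--(5.2,0) node[right] {$a$};
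\draw[->] (0,0)--(0,5) node[above] {$b$};
\draw[dotted] (0,1.2) node[left] {$c_B^*$}--(2,1.2);
\draw[very thick] (2,0) node[below] {$c_A^*$}--(2,1.2)--(5,4.2)
  node[right] {$b=c_B^*+U_A^*(a)$};
\draw[very thick,dashed] (1.4,0)--(1.4,1.2)--(5,2.64)
  node[right] {$b=c_B^*+U_A(a)$};
\node at (1.7,0.6) {$G$};
\node at (4.3,2.9) {$L$};
\end{tikzpicture}
\caption{The types gained and lost by good $A$ when $B$ is offered at toll $c_B^*$.}
\label{fig}
\end{figure}

\begin{lemma}\label{lem:order}
(i) $G$ contains $[c_A^*-\varepsilon,c_A^*]\times[0,\varepsilon]$ for all small $\varepsilon>0$, and $0<F(G)\le F(L)$.
(ii) If $(a,b)\in G$ and $(a',b')\in L$, then $a<a'$ and $b<b'$.
\end{lemma}

The comparison of masses comes from the supply constraint for $A$. The ordering holds because $U_A$ has slope at most one, so once it falls below $U_A^*$ it stays below.

\paragraph{Comparing welfare.}
The same two sets bound each type's change in utility.

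\begin{lemma}\label{lem:bound}
For every type $(a,t)$,
\begin{equation}\label{eq:point}
U(a,t)-U^*(a,t)\le\int_t^1(\one_G-\one_L)(a,b)\,db.
\end{equation}
\end{lemma}

Intuitively, attracting type $(a,b)$ to good $A$ gives extra rent to all the types $(a,t)$ below her, and losing her takes that rent away. Multiply \eqref{eq:point} by $f(a,t)$ and integrate. Since $\int_0^b f(a,t)\,dt=R_B(a,b)f(a,b)$, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\int(U-U^*)\,dF\le\int_G R_B\,dF-\int_L R_B\,dF.
\end{equation}
Let $\mu=\sup_G R_B>0$. By Lemma~\ref{lem:order}(ii) and the monotonicity of $R_B$, we have $R_B\ge\mu$ on $L$. Also, $R_B(a,b)\le b\max f/\min f$, so $R_B<\mu$ on the rectangle in Lemma~\ref{lem:order}(i) when $\varepsilon$ is small. Hence
\begin{equation}\label{eq:final}
\int_G R_B\,dF-\int_L R_B\,dF<\mu\bigl(F(G)-F(L)\bigr)\le0.
\end{equation}
This proves \eqref{W}.

\paragraph{Valuing toll revenue.}
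Let $v$ be an agent's value for the good she receives, with $v=0$ and $c_\varnothing^*=0$ for nonparticipants. Every type satisfies
\begin{equation}\label{eq:eff}
U+c=xv\le v\le U^*+c_y^*.
\end{equation}
Integrating and using \eqref{S} yields
\begin{equation}\label{E}
\int(U+c)\,dF\le\int U^*\,dF+c_A^*s_A+c_B^*s_B.\tag{E}
\end{equation}
The objective \eqref{O} equals $(1-\gamma)\int U\,dF+\gamma\int(U+c)\,dF$. The market-clearing toll mechanism attains the bounds in both \eqref{W} and \eqref{E}, so it is optimal.

\paragraph{Uniqueness.}
By \eqref{IC}, the affine function $(a',b')\mapsto u_{a',b'}(a,b)$ touches $U$ from below at $(a,b)$. Since $U$ is Lipschitz, it is differentiable almost everywhere, and so
\begin{equation}\label{eq:env}
\nabla U=(x\one_{y=A},\,x\one_{y=B})\quad\text{almost everywhere.}
\end{equation}
Suppose the mechanism is optimal. If $\gamma<1$, then \eqref{W} is tight, so $U\equiv U^*$. If $\gamma=1$, then \eqref{eq:eff} is tight almost everywhere. Almost every type then has the same $y$ as under the market-clearing tolls, and almost every recipient has $x=1$. By \eqref{eq:env}, $\nabla U=\nabla U^*$ almost everywhere. Both functions are Lipschitz and vanish at the origin, so again $U\equiv U^*$.

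In either case, \eqref{eq:env} shows that almost every type with $U_A^*>U_B^*$ receives $A$ with $x=1$, and hence pays $a-U^*=c_A^*$. The analogous statement holds for $B$. These types exhaust both supplies, so almost all others receive nothing. \qed

\section{Extension: heterogeneous toll costs}\label{sec:ext}

\citet{tokarski} also lets the cost of a toll vary across agents. With $\gamma=0$, dividing each agent's values by her toll cost and rescaling gives the model above, with welfare weights $\lambda(a,b)$ in the objective. The next result therefore contains his Corollary~2.

\begin{corollary}
In place of Assumption~\ref{ass}, suppose $F$ has a density $f$ that is strictly positive on $(0,1)^2$. Let $\lambda\ge0$ be bounded and measurable, and suppose that
\[
R_A^\lambda(a,b)=\frac{\int_0^a\lambda(t,b)f(t,b)\,dt}{f(a,b)},\qquad
R_B^\lambda(a,b)=\frac{\int_0^b\lambda(a,t)f(a,t)\,dt}{f(a,b)}
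\]
are finite and nondecreasing in each argument on $(0,1)^2$. Then the market-clearing toll mechanism maximizes $\int\lambda U\,dF$ among feasible mechanisms.
\end{corollary}

\begin{proof}
Lemmas~\ref{lem:exist}--\ref{lem:bound} require only a density that is positive almost everywhere. As before, either $U\le U^*$ and we are done, or we may assume \eqref{eq:B} and \eqref{eq:A}. Integrating \eqref{eq:point} against $\lambda f$ then gives
\[
\int\lambda(U-U^*)\,dF\le\int_G R_B^\lambda\,dF-\int_L R_B^\lambda\,dF\le\mu\bigl(F(G)-F(L)\bigr)\le0.
\]
Here $\mu\ge0$ is the supremum of $R_B^\lambda$ over $G\cap(0,1)^2$. By Lemma~\ref{lem:order}, it is at most the value of $R_B^\lambda$ at any point of the nonempty set $L\cap(0,1)^2$.
\end{proof}

\section{Discussion}\label{sec:disc}

A mechanism's own boundary between the two goods depends on both menus, and it can cross the market-clearing boundary many times. The original proof straightens it before making a comparison. Replacing $U_B$ by $U_B^*$ instead produces a boundary with slope at most one, which can cross only once. The modified menu may violate the supply constraint for $B$, but this is harmless because it serves only as an upper bound. Since the comparison covers every feasible mechanism, there is also no need to know in advance that an optimum exists.

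The argument relies on there being two goods. With more, fixing the terms for one good would still leave a multidimensional problem, and I make no claim about that case. Nor do I revisit Theorem~2 of \citet{tokarski}, a separate result that gives conditions under which damages are useful.

\appendix
\section{Omitted proofs}

\subsection{Proof of Lemma \ref{lem:exist}}

Let $(p_A,p_B)$ minimize the continuous function
\[
\Phi(p_A,p_B)=\int\max\{0,\,a-p_A,\,b-p_B\}\,dF+p_As_A+p_Bs_B
\]
over $[0,1]^2$. Ties have mass zero, so $\partial\Phi/\partial p_j=s_j-D_j$, where $D_j$ is the mass of agents who choose good $j$ at these tolls. If $D_j>s_j$, then $p_j<1$ and raising $p_j$ would lower $\Phi$. Thus $D_j\le s_j$ for both goods. If both tolls are positive, each can be lowered, so minimality also gives $D_j\ge s_j$. If some toll is zero, then $D_A+D_B=1\ge s_A+s_B$. In both cases $D_j=s_j$ for both goods, and $s_j>0$ forces $p_j<1$. \qed

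\subsection{Proof of Lemma \ref{lem:one}}

Suppose $U_A(c_A^*)$ and $U_B(c_B^*)$ are both positive. By \eqref{eq:lip}, both tolls are positive, and the types with $U=0$ lie in $[0,c_A^*-\varepsilon]\times[0,c_B^*-\varepsilon]$ for some $\varepsilon>0$. This rectangle has strictly less mass than $[0,c_A^*]\times[0,c_B^*]$, whose mass is $1-s_A-s_B$ by market clearing. Every type with $U>0$ receives a good, so \eqref{S} fails. \qed

\subsection{Proof of Lemma \ref{lem:order}}

(i) Let $0<\varepsilon<U_A(c_A^*)/2$. By \eqref{eq:lip}, $\varepsilon<c_A^*$, and on the stated rectangle
\[
U_A^*(a)=0\le U_B^*(b)\le\varepsilon<U_A(c_A^*)-\varepsilon\le U_A(a).
\]
So the rectangle lies in $G$, and $F(G)>0$. By \eqref{eq:B}, every type with $U_A(a)>U_B^*(b)$ receives $A$ in the given mechanism. Hence
\[
F(G)-F(L)=F(U_A>U_B^*)-F(U_A^*>U_B^*)\le s_A-s_A=0.
\]

(ii) Take $(a',b')\in L$ and any $a$ with $U_A(a)>U_A^*(a)$. Since $0\le U_A(a')<U_A^*(a')$, we have $U_A^*(a')=a'-c_A^*$, and so
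\[
a-U_A(a)<c_A^*<a'-U_A(a').
\]
By \eqref{eq:lip}, $t-U_A(t)$ is nondecreasing in $t$, so $a<a'$. Therefore $U_A(a)\le U_A(a')\le U_B^*(b')$. We have shown that
\begin{equation}\label{eq:cross}
U_A(a)>U_A^*(a)\ \text{ and }\ (a',b')\in L
\quad\Longrightarrow\quad
a<a'\ \text{ and }\ U_A(a)\le U_B^*(b').
\end{equation}
If $(a,b)\in G$, this gives $a<a'$ and $U_B^*(b)<U_A(a)\le U_B^*(b')$, so $b<b'$. \qed

\subsection{Proof of Lemma \ref{lem:bound}}

Fix $a$ and consider the continuous, piecewise linear function
\[
h(b)=\max\{U_A(a),U_B^*(b)\}-\max\{U_A^*(a),U_B^*(b)\}.
\]
First, $h(1)\le0$. Indeed, if $U_A(a)>U_A^*(a)$, then $U_A(a)\le U_B^*(1)$ by \eqref{eq:cross}, as $L$ is nonempty. Second, except at finitely many $b$,
\[
-h'(b)=\one_{b>c_B^*}\,(\one_G-\one_L)(a,b)\le(\one_G-\one_L)(a,b).
\]
The inequality holds because every $(a',b')\in L$ has $b'>c_B^*$: by \eqref{eq:A}, we may apply \eqref{eq:cross} at the value $c_A^*$ to get $U_B^*(b')\ge U_A(c_A^*)>0$. Finally, by \eqref{eq:B},
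\[
U(a,t)-U^*(a,t)\le h(t)=h(1)-\int_t^1h'(b)\,db\le\int_t^1(\one_G-\one_L)(a,b)\,db,
\]
which is \eqref{eq:point}. \qed

\end{document}
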